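\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\eps}{\varepsilon}

\title[A short proof of the Feynman--Kac formula]{A short proof of the Feynman--Kac formula for the heat equation with fractional white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Hu, Nualart and Song that the Feynman--Kac formula yields a weak Stratonovich solution of the heat equation with multiplicative fractional noise. Along a Brownian path, the time integral of the noise is H\"older continuous of order greater than $1/2$ in every $L^p$. The Markov property and a telescoping sum then reduce the equation to the ordinary chain rule, and Malliavin calculus is not needed. Exponential integrability follows from Jensen's inequality. The proof also gives the mild form of the equation and convergence of the Stratonovich integrals in every $L^p$.
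\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a bounded measurable function on $\R^d$, and let $W$ be a fractional Brownian sheet with Hurst parameters $H_0,H_1,\dots,H_d\in(\frac12,1)$, the first of which refers to time. This note concerns the equation
\begin{equation}\label{she}
\frac{\partial u}{\partial t}=\frac12\Delta u+u\,\frac{\partial^{d+1}W}{\partial t\,\partial x_1\cdots\partial x_d},\qquad u(0,x)=f(x).
\end{equation}
If the noise were a bounded continuous function $c(t,x)$, the solution would be the expectation of $f(B^x_t)\exp\int_0^t c(r,B^x_{t-r})\,dr$, where $B^x=x+B$ and $B$ is a standard Brownian motion in $\R^d$. Taking $B$ independent of $W$ and substituting the noise for $c$ suggests the formula
\begin{equation}\label{fk}
u(t,x)=E^B\big[f(B^x_t)\,e^{V_{t,x}}\big],\qquad
V_{t,x}=\int_0^t\!\int_{\R^d}\delta(B^x_{t-r}-y)\,W(dr,dy).
\end{equation}
Hu, Nualart and Song \cite[Theorems 3.1, 3.3 and 4.3]{HNS} justified it under the condition
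\begin{equation}\label{kappa}
\kappa:=2H_0+\sum_{i=1}^dH_i-d-1>0 .
\end{equation}
They showed that $V_{t,x}$ exists, that it has all exponential moments, and that $u$ is a weak solution of \eqref{she} in the Stratonovich sense. We reprove these three statements with the same hypotheses, the same approximation of the noise and the same notion of solution.

The first two are treated in Section \ref{s3}. After the covariance is written as a convolution square, the convergence of the approximations of $V_{t,x}$ becomes the convergence of an approximate identity in $L^2(\R^{1+d})$. The conditional variance of $V_{t,x}$ is a double time integral. It is bounded by an average of identically distributed single integrals, so Jensen's inequality reduces its exponential moments to those of one single integral.

The third statement is proved in Section \ref{s4}. Formally, let $X_s=\int_0^s\dot W(r,B^x_{t-r})\,dr$. By the Markov property, the mild form of \eqref{she} is the average over $B$, with weight $f(B^x_t)$, of the identity
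\[
e^{X_t}-1=\int_0^te^{X_s}\,dX_s .
\]
By scaling, the increments of $X$ have size $|s-r|^{(1+\kappa)/2}$. Thus \eqref{kappa} says exactly that $X$ is smoother than Brownian motion, and dyadic Riemann sums for this integral converge geometrically, uniformly in the approximation. This observation is the main point of the note. Section \ref{s5} extends the proof to $d=1$, $H_1=\frac12$, $H_0>\frac34$, and the Appendix records three calculus facts. Uniqueness and regularity of the solution are not discussed.

We end with a comparison with earlier work. In \cite{HNS}, exponential integrability rests on Le Gall's decomposition \cite{LG} and a determinant inequality. The equation is verified there by Malliavin calculus: the error is split into a Skorokhod integral and a trace term, which are estimated separately. Later extensions obtain exponential integrability from subadditivity and large deviations \cite{CHS}, or from an expansion of the $n$th moment over the orderings of $2n$ times \cite{Song}. For the verification, \cite{CHS,HHNT,Song} and the recent paper \cite{HS} all retain Malliavin calculus. A pathwise solution in weighted Besov spaces, which is also unique, is constructed in \cite{HHNT} under more restrictive assumptions. The work closest in spirit to ours is that of Hu and L\^e \cite{HL}. They treat the Feynman--Kac exponent as a nonlinear Young integral, for potentials that are distributions in time but H\"older functions in space. Here the potential is a distribution in space too, and the regularity in time comes from moments with respect to $B$ and $W$ together.

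The individual tools are classical. The square root of the covariance is a variant of the moving average representation of \cite{MVN}. The moment computation for a single integral and the use of the Markov property go back to Kac \cite{Kac} and Khas'minskii \cite{Kh}. Jensen's inequality has been applied to double time integrals in the study of the Nelson model; see \cite{GHL} and the discussion in \cite{BT}. The telescoping sum is the dyadic proof of Young's estimate \cite{Young}, as in the sewing lemma \cite{Gub,FdLP}. All these arguments are written out below.

\section{Preliminaries}\label{s2}

We assume \eqref{kappa} throughout. Put
\[
\gamma(x)=\prod_{i=1}^d|x_i|^{2H_i-2},\qquad K(t,x)=\alpha_H|t|^{2H_0-2}\gamma(x),\qquad \alpha_H=\prod_{i=0}^dH_i(2H_i-1).
\]
As usual, the sheet is identified with a centered Gaussian family $\{W(\phi),\phi\in\HH\}$ with covariance $\langle\phi,\phi'\rangle_\HH$. The Hilbert space $\HH$ contains the measurable functions on $\R_+\times\R^d$ for which $\iint|\phi(z)\phi(z')|K(z-z')\,dz\,dz'<\infty$, and for such functions
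\[
\langle\phi,\phi'\rangle_\HH=\iint\phi(z)\phi'(z')K(z-z')\,dz\,dz'.
\]
We extend them by zero to negative times. By Lemma \ref{root}, $K=k*k$ for an even function $k\ge0$ on $\R^{1+d}$. Fubini's theorem therefore gives, for these $\phi$ and for every finite positive measure $\mu$,
\begin{equation}\label{energy}
\|\phi\|_\HH=\|k*\phi\|_{L^2},\qquad \|k*\mu\|_{L^2}^2=\iint K(z-z')\,\mu(dz)\mu(dz'),
\end{equation}
where $\|\cdot\|_{L^2}$ is the norm of $L^2(\R^{1+d})$.

Let $p_\eps$ be the heat kernel on $\R^d$, let $p_tf=p_t*f$, and let $\varphi_\delta=\delta^{-1}1_{[0,\delta]}$. We abbreviate $\eta=(\eps,\delta)$. The notation $\eta\to0$ means that $\eps,\delta\downarrow0$ with no relation between them, and $\zeta$ denotes a second such pair. The functions $\rho_\eta(r,y)=\varphi_\delta(-r)p_\eps(y)$ form an approximate identity on $\R^{1+d}$. Writing $1_+$ for the indicator of $\R_+\times\R^d$, the smoothed noise of \cite{HNS} at $z=(t,x)$ is
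\[
\dot W^\eta(z)=\int_0^t\!\int_{\R^d}\varphi_\delta(t-r)p_\eps(x-y)\,W(dr,dy)=W\big(1_+\rho_\eta(\cdot-z)\big).
\]
For fixed $\eta$, the map $z\mapsto1_+\rho_\eta(\cdot-z)$ is bounded and continuous into $\HH$. We may therefore take $\dot W^\eta$ jointly measurable, and
\begin{equation}\label{smooth}
\sup_z\|\dot W^\eta(z)\|_p<\infty\qquad(1\le p<\infty).
\end{equation}
Here and below $\|\cdot\|_p$ is the $L^p$ norm for the full expectation $E=E^BE^W$, where $E^B$ and $E^W$ integrate over $B$ and $W$ separately. We fix an arbitrary horizon $T$. Constants $C$ may depend on $H_0,\dots,H_d$, $T$, $p$ and $\|f\|_\infty$, but never on $\eta$, $\zeta$, $x$ or times in $[0,T]$.

\section{Construction and exponential integrability of the Feynman--Kac exponent}\label{s3}

Fix $t\in[0,T]$ and $x\in\R^d$. Define the absolutely continuous process
\[
X^\eta_s=\int_0^s\dot W^\eta(r,B^x_{t-r})\,dr,\qquad 0\le s\le t,
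\]
and set $V^\eta_{t,x}=X^\eta_t$. For $0\le a\le b\le t$, let $\mu_{a,b}$ be the image of Lebesgue measure on $[a,b]$ under $r\mapsto(r,B^x_{t-r})$. By \eqref{energy},
\[
Y_{a,b}:=\|k*\mu_{a,b}\|^2_{L^2}=\alpha_H\int_a^b\!\int_a^b|r-s|^{2H_0-2}\gamma(B_{t-r}-B_{t-s})\,dr\,ds .
\]
Stationarity of increments and Brownian scaling give
\begin{equation}\label{scale}
Y_{a,b}\overset{d}{=}(b-a)^{1+\kappa}Y,\qquad Y:=\alpha_H\int_0^1\!\int_0^1|r-s|^{2H_0-2}\gamma(B_r-B_s)\,dr\,ds,
\end{equation}
and $EY<\infty$ by Lemma \ref{gauss}.

Given $B$, we may exchange the integral in $r$ with the isometry $W$. This yields
\[
X^\eta_b-X^\eta_a=W(A^\eta_{a,b}),\qquad A^\eta_{a,b}=1_+\,(\rho_\eta*\mu_{a,b}).
\]
In particular, $V^\eta_{t,x}$ is the approximation used in \cite{HNS}. All the kernels are nonnegative and convolution with $\rho_\eta$ contracts $L^2$. Hence, given $B$, the increment $X^\eta_b-X^\eta_a$ is centered Gaussian with variance
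\begin{equation}\label{var}
\|k*A^\eta_{a,b}\|^2_{L^2}\le\|\rho_\eta*k*\mu_{a,b}\|^2_{L^2}\le Y_{a,b}.
\end{equation}

\begin{theorem}\label{exist}
For each $s\in[0,t]$, $X^\eta_s$ converges in $L^2$ as $\eta\to0$. The limit $V_{t,x}$ of $V^\eta_{t,x}$ is, given $B$, centered Gaussian with variance $Y_{0,t}$.
\end{theorem}

\begin{proof}
Let $h=k*\mu_{0,s}$, which is almost surely in $L^2(\R^{1+d})$. Convolution with $\rho_\eta$ moves mass back in time by at most $\delta$, so
\[
0\le\rho_\eta*\mu_{0,s}-A^\eta_{0,s}\le\rho_\eta*\mu_{0,\delta\wedge s}.
\]
Convolving with $k$, we obtain
\[
\|k*A^\eta_{0,s}-h\|_{L^2}\le\|\rho_\eta*h-h\|_{L^2}+Y_{0,\delta\wedge s}^{1/2}.
\]
The first term on the right tends to zero almost surely and is at most $2Y_{0,s}^{1/2}$. The second has mean square at most $\delta^{1+\kappa}EY$. Thus $E^B\|k*A^\eta_{0,s}-h\|^2_{L^2}\to0$, and
\[
E|X^\eta_s-X^\zeta_s|^2=E^B\|k*A^\eta_{0,s}-k*A^\zeta_{0,s}\|^2_{L^2}\longrightarrow0\qquad(\eta,\zeta\to0).
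\]
For $s=t$, the conditional variances converge in probability to $\|h\|^2_{L^2}=Y_{0,t}$. Passing to the limit in the conditional characteristic functions proves the last assertion.
\end{proof}

\begin{theorem}\label{expo}
For every $\lambda\in\R$, both $Ee^{\lambda Y}$ and $Ee^{\lambda V_{t,x}}$ are finite. For every $p\in[1,\infty)$ and $0\le a\le b\le t$,
\begin{equation}\label{holder}
\|e^{X^\eta_b}\|_p\le C,\qquad \|X^\eta_b-X^\eta_a\|_p+\|e^{X^\eta_b}-e^{X^\eta_a}\|_p\le C(b-a)^{(1+\kappa)/2},
\end{equation}
and $e^{X^\eta_b}$ converges in $L^p$ as $\eta\to0$.
\end{theorem}

\begin{proof}
\emph{Step} 1. The variables $Z_r=\int_0^1s^{2H_0-2}\gamma(B_{r+s}-B_r)\,ds$ all have the same law, and $Y\le2\alpha_H\int_0^1Z_r\,dr$. For $\lambda\ge0$, Jensen's inequality gives
\[
Ee^{\lambda Y}\le\int_0^1Ee^{2\alpha_H\lambda Z_r}\,dr=Ee^{2\alpha_H\lambda Z_0}.
\]
To bound the moments of $Z_0$, order the times as $0=s_0<s_1<\dots<s_n<1$. Use $s_j^{2H_0-2}\le(s_j-s_{j-1})^{2H_0-2}$, and apply Lemma \ref{gauss} to the independent increments $B_{s_j}-B_{s_{j-1}}$, starting with the last. The result is
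\[
\frac{EZ_0^n}{n!}\le C^n\int_{0<s_1<\dots<s_n<1}\prod_{j=1}^n(s_j-s_{j-1})^{\kappa-1}\,ds=\frac{(C\,\Gamma(\kappa))^n}{\Gamma(n\kappa+1)}.
\]
These are the coefficients of an entire series, so $Ee^{\lambda Y}<\infty$.

\emph{Step} 2. Conditioning on $B$ and using \eqref{scale} and \eqref{var}, we find
\[
Ee^{\lambda X^\eta_b}\le E\exp\big(\tfrac12\lambda^2T^{1+\kappa}Y\big),\qquad
E|X^\eta_b-X^\eta_a|^p\le C(b-a)^{p(1+\kappa)/2}EY^{p/2}.
\]
By Theorem \ref{exist}, the first bound also holds for $V_{t,x}$. The rest of \eqref{holder} follows from $|e^y-e^z|\le|y-z|(e^y+e^z)$ and H\"older's inequality. Finally, $e^{X^\eta_b}$ converges in probability and is bounded in every $L^p$, so it converges in every $L^p$.
\end{proof}

\section{The Feynman--Kac formula}\label{s4}

The following two definitions are those of \cite{HNS}. We write $\langle g,\psi\rangle=\int_{\R^d}g\psi\,dx$.

\begin{definition}
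Let $v$ be a random field that is almost surely integrable on $[0,t]\times\R^d$. Its Stratonovich integral $\int_0^t\int_{\R^d}v(s,y)W(ds,dy)$ is the limit in probability of $\int_0^t\int_{\R^d}v(s,y)\dot W^\eta(s,y)\,dy\,ds$ as $\eta\to0$, whenever that limit exists.
\end{definition}

\begin{definition}
A random field $u$ is a weak solution of \eqref{she} if, for every $\psi\in C_c^\infty(\R^d)$ and $t\ge0$, the Stratonovich integral below exists and, almost surely,
\begin{equation}\label{weak}
\langle u(t),\psi\rangle=\langle f,\psi\rangle+\frac12\int_0^t\langle u(s),\Delta\psi\rangle\,ds+\int_0^t\!\int_{\R^d}u(s,y)\psi(y)\,W(ds,dy).
\end{equation}
\end{definition}

\begin{theorem}\label{main}
Let $H_0,\dots,H_d\in(\frac12,1)$ satisfy $2H_0+\sum_{i=1}^dH_i>d+1$, and let $f$ be bounded and measurable. Then $u(t,x)=E^B[f(B^x_t)e^{V_{t,x}}]$ is a weak solution of \eqref{she}. It is also a mild solution: for all $t\ge0$ and $x\in\R^d$, almost surely,
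\begin{equation}\label{mild}
u(t,x)=p_tf(x)+\int_0^t\!\int_{\R^d}p_{t-s}(x-y)u(s,y)\,W(ds,dy).
\end{equation}
The Stratonovich integrals in \eqref{weak} and \eqref{mild} converge in $L^p$ for every $p<\infty$.
\end{theorem}

\begin{proof}
Set $u^\eta(t,x)=E^B[f(B^x_t)e^{V^\eta_{t,x}}]$. By Theorem \ref{expo} and Jensen's inequality, for $t\le T$, $x\in\R^d$ and $1\le p<\infty$,
\begin{equation}\label{uconv}
\|u^\eta(t,x)\|_p\le C,\qquad \|u^\eta(t,x)-u(t,x)\|_p\to0 .
\end{equation}
As a pointwise limit in probability of jointly measurable fields, $u$ has a jointly measurable version, which we fix. For $v=u$ or $v=u^\zeta$, let
\[
M^\eta v(t,x)=\int_0^t\!\int_{\R^d}p_{t-s}(x-y)\,v(s,y)\dot W^\eta(s,y)\,dy\,ds .
\]
The bounds \eqref{smooth}, \eqref{holder} and \eqref{uconv} justify each use of Fubini's theorem below.

\emph{Step} 1: \emph{the Markov property.} Fix $(t,x)$ and $s\le t$. The Brownian motion $\tilde B_r=B_{t-s+r}-B_{t-s}$ is independent of $\mathcal F_{t-s}=\sigma(B_r,\,r\le t-s)$, and $B^x_{t-r}=B^x_{t-s}+\tilde B_{s-r}$ for $0\le r\le s$. Therefore
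\[
E^B\big[f(B^x_t)e^{X^\zeta_s}\,\big|\,\mathcal F_{t-s}\big]=u^\zeta(s,B^x_{t-s}).
\]
Multiply by $\dot W^\eta(s,B^x_{t-s})=dX^\eta_s/ds$, apply $E^B$, and integrate in $s$. This gives
\[
M^\eta u^\zeta(t,x)=E^B\Big[f(B^x_t)\int_0^te^{X^\zeta_s}\,dX^\eta_s\Big].
\]
Since $\int_0^te^{X^\eta_s}dX^\eta_s=e^{X^\eta_t}-1$ by the chain rule, we arrive at
\begin{equation}\label{duhamel}
M^\eta u^\zeta(t,x)=u^\eta(t,x)-p_tf(x)+E^B\big[f(B^x_t)R^{\zeta,\eta}\big],
\end{equation}
where
\[
R^{\zeta,\eta}=\int_0^tF_s\,dX^\eta_s,\qquad F_s=e^{X^\zeta_s}-e^{X^\eta_s}.
\]

\emph{Step} 2: \emph{the remainder.} We claim that
\begin{equation}\label{rem}
\|R^{\zeta,\eta}\|_p\le C,\qquad \lim_{\zeta,\eta\to0}\|R^{\zeta,\eta}\|_p=0 .
\end{equation}
Let $\mathcal D_n$ be the partition of $[0,t]$ into $2^n$ equal intervals, and put
\[
S_n=\sum_{[a,b]\in\mathcal D_n}F_a(X^\eta_b-X^\eta_a).
\]
Then $S_0=0$ because $F_0=0$. Also $S_n\to R^{\zeta,\eta}$ almost surely, because $F$ is continuous and $X^\eta$ is absolutely continuous. Hence $\|R^{\zeta,\eta}\|_p\le\sum_{n\ge0}\|S_{n+1}-S_n\|_p$. With $m=(a+b)/2$,
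\[
S_{n+1}-S_n=\sum_{[a,b]\in\mathcal D_n}(F_m-F_a)(X^\eta_b-X^\eta_m).
\]
By H\"older's inequality and \eqref{holder},
\[
\|S_{n+1}-S_n\|_p\le C\,2^n\,2^{-n(1+\kappa)}=C\,2^{-n\kappa},
\]
which is summable. For fixed $n$, the same norm tends to zero as $\zeta,\eta\to0$, since $\|F_s\|_{2p}\to0$ for each $s$ by Theorem \ref{expo}. Dominated convergence for the series proves \eqref{rem}.

\emph{Step} 3: \emph{the mild equation.} Keep $\eta$ fixed and let $\zeta\to0$. By \eqref{smooth}, \eqref{uconv} and dominated convergence, $M^\eta u^\zeta(t,x)\to M^\eta u(t,x)$ in $L^p$. So \eqref{duhamel} gives
\[
\|M^\eta u(t,x)-u^\eta(t,x)+p_tf(x)\|_p\le\|f\|_\infty\limsup_{\zeta\to0}\|R^{\zeta,\eta}\|_p .
\]
Now let $\eta\to0$. From \eqref{uconv} and \eqref{rem} we conclude that
\begin{equation}\label{Mconv}
\|M^\eta u(t,x)\|_p\le C,\qquad M^\eta u(t,x)\to u(t,x)-p_tf(x)\quad\text{in }L^p .
\end{equation}
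This is \eqref{mild}.

\emph{Step} 4: \emph{the weak equation.} Lemma \ref{test}, applied to $g=u\dot W^\eta$, gives
\[
\int_0^t\langle u(s)\dot W^\eta(s),\psi\rangle\,ds=\langle M^\eta u(t),\psi\rangle-\frac12\int_0^t\langle M^\eta u(s),\Delta\psi\rangle\,ds .
\]
By \eqref{Mconv} and dominated convergence, the right side converges in $L^p$ to
\[
\langle u(t)-p_tf,\psi\rangle-\frac12\int_0^t\langle u(s)-p_sf,\Delta\psi\rangle\,ds .
\]
Since $\langle p_tf,\psi\rangle-\frac12\int_0^t\langle p_sf,\Delta\psi\rangle\,ds=\langle f,\psi\rangle$, the Stratonovich integral in \eqref{weak} exists and \eqref{weak} holds.
\end{proof}

\section{The case of spatial white noise}\label{s5}

Let $d=1$, $H_1=\frac12$ and $H_0\in(\frac34,1)$, so that $\kappa=2H_0-\frac32>0$. In the covariance, $\gamma$ is now the Dirac mass at zero and $\alpha_H$ is replaced by $\alpha_{H_0}=H_0(2H_0-1)$. This case is considered separately in \cite[Section 6]{HNS}.

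\begin{theorem}
The conclusions of Theorems \ref{exist}, \ref{expo} and \ref{main} hold in this case, with
\[
Y_{a,b}=\lim_{\eps\downarrow0}Y^\eps_{a,b},\qquad Y^\eps_{a,b}=\alpha_{H_0}\int_a^b\!\int_a^b|r-s|^{2H_0-2}p_{2\eps}(B_{t-r}-B_{t-s})\,dr\,ds,
\]
and with $Y$ defined by the corresponding limit on $[0,1]$.
\end{theorem}

\begin{proof}
Take for $k$ the measure $c|t|^{H_0-3/2}dt\otimes\delta_0(dx)$, with $c$ chosen so that $\|\phi\|_\HH=\|k*\phi\|_{L^2}$. Then $Y^\eps_{a,b}=\|p_\eps*k*\mu_{a,b}\|^2_{L^2}$, where $p_\eps$ acts on the space variable. The heat semigroup contracts $L^2$, so $Y^\eps_{a,b}$ increases as $\eps\downarrow0$. Its limit satisfies the scaling relation in \eqref{scale}.

The bound $Ep_{2\eps}(y+B_s)\le s^{-1/2}$ replaces Lemma \ref{gauss}, uniformly in $\eps$. Step 1 of the proof of Theorem \ref{expo} and monotone convergence then show that $Y$ has all exponential moments. In particular, the functions $p_\eps*k*\mu_{a,b}$ are almost surely bounded in $L^2$. They converge as distributions to $k*\mu_{a,b}$, which is therefore in $L^2$ and has squared norm $Y_{a,b}$. The rest of Sections \ref{s3} and \ref{s4} applies unchanged.
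\end{proof}

\section*{Appendix}
\setcounter{theorem}{0}
\renewcommand{\thetheorem}{A.\arabic{theorem}}

\begin{lemma}\label{root}
For a suitable $c>0$, the function $k(t,x)=c|t|^{H_0-3/2}\prod_{i=1}^d|x_i|^{H_i-3/2}$ satisfies $k*k=K$.
\end{lemma}

\begin{proof}
For $\frac12<H<1$ and $a\ne0$, scaling gives
\[
\int_\R|z|^{H-3/2}|a-z|^{H-3/2}dz=|a|^{2H-2}\int_\R|z|^{H-3/2}|1-z|^{H-3/2}dz .
\]
The last integral is finite because $H-\frac32>-1$ and $2H-3<-1$. At $a=0$ both sides are infinite. Take the product over the coordinates.
\end{proof}

\begin{lemma}\label{gauss}
For all $s>0$ and $y\in\R^d$, $\;s^{2H_0-2}E\gamma(y+B_s)\le Cs^{\kappa-1}$.
\end{lemma}

\begin{proof}
The density of a standard normal variable $\xi$ is less than $1$. Hence $E|a+\xi|^{2H_i-2}\le1+\int_{-1}^1|z|^{2H_i-2}dz$ for every real $a$. By scaling and independence of the coordinates, $E\gamma(y+B_s)\le Cs^{\sum_{i=1}^d(H_i-1)}$. Finally, $2H_0-2+\sum_{i=1}^d(H_i-1)=\kappa-1$.
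\end{proof}

\begin{lemma}\label{test}
Let $g$ be a measurable random field with $E|g|$ bounded on $[0,t]\times\R^d$, and let $G(r)=\int_0^rp_{r-s}g(s)\,ds$. For $\psi\in C_c^\infty(\R^d)$, almost surely,
\[
\int_0^t\langle g(s),\psi\rangle\,ds=\langle G(t),\psi\rangle-\frac12\int_0^t\langle G(r),\Delta\psi\rangle\,dr .
\]
\end{lemma}

\begin{proof}
Since $\psi$ and $\Delta\psi$ are integrable, Fubini's theorem turns the right side into
\[
\int_0^t\Big\langle g(s),\ p_{t-s}\psi-\frac12\int_s^tp_{r-s}\Delta\psi\,dr\Big\rangle ds .
\]
By the heat equation, the function paired with $g(s)$ is $\psi$.
\end{proof}

\end{document}
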